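# Tail corrections to gravitational wave emission from close hyperbolic encounters to all orders in G

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the hereditary part of the energy radiated in a hyperbolic encounter of two non-spinning compact objects through third post-Newtonian (3PN) order, for every eccentricity $e>1$ and every mass ratio. It comprises the tails of the mass octupole, the current quadrupole and the 1PN mass quadrupole, together with the tails of tails. These contributions were known as the first twelve terms of an expansion in $1/e$, and eight of the 1PN quadrupole terms had been fitted to numerical data. We give the general term and prove convergence for all $e>1$. We also prove that the 2.5PN coefficients contain only powers of $\pi$ and, linearly, odd zeta values. For every higher mass and current multipole, we reduce the leading-order energy to a residue and its tail to one integral of elementary functions.

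## 1. Introduction

Two compact objects that pass each other on an unbound orbit emit a burst of gravitational waves. The energy in the burst decides whether the pair is captured, and it is a standard point of comparison between analytical and numerical treatments of scattering.

The quadrupolar energy and spectrum are well known [2, 3]. Roskill, Caldarola, Kuroyanagi and Nesseris [1] obtained the energies in the mass octupole and the current quadrupole as explicit functions of $e$. Such terms are time integrals of a local flux. The complete 1PN energy is due to Blanchet and Schäfer [4], and the local terms have since been computed through 3PN order [5, 6].

The waves also scatter off the curvature produced by the total mass. These tails contribute at relative 1.5PN, 2.5PN and 3PN order and depend on the whole history of the source. They have been evaluated order by order in $1/e$, which is an expansion in Newton's constant $G$. The first orders were found in Refs. [7, 8], and Cho [9] reached twelve terms and the parabolic limit. For the 1PN quadrupole he integrated four terms analytically and inferred the other eight by fitting an ansatz to high-precision numbers. A 2026 study [10] quotes these truncated series as the best available results.

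Here we remove the truncation and obtain four results.

1. The hereditary energy through 3PN order is given by Eqs. (33)–(36), in terms of the explicit series (14) and (25).
2. Its expansion in $1/e$ converges for every $e>1$.
3. The ansatz of Ref. [9] holds at all orders. Each coefficient follows from finitely many rational operations, and the highest zeta value at each order has the closed form (41).
4. The octupole and current quadrupole energies of Ref. [1] extend, with tails, to all multipoles in Eqs. (29)–(32).

Several ingredients are borrowed. Reducing Keplerian amplitudes to a Bessel function and its derivative is standard [3]. Mellin transforms of Bessel products were used for individual orders in Refs. [9, 11], and Ref. [9] relates spectral integrals by differentiating in $e$. The sum and difference of two eccentric anomalies are the classical variables of Lambert's theorem, and our single integrals resemble Schott's for circular motion [12]. Recent related work gives a Fourier representation of the 1PN dominant mode at finite eccentricity [13] and a map from scattering to bound tail actions [14].

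Section 2 states the radiation formulae, and Sec. 3 evaluates the frequency moments of Keplerian spectra. Section 4 treats the mass quadrupole and Sec. 5 the other multipoles. Section 6 assembles the energy, proves the statements about its expansion and compares with known results. We conclude in Sec. 7.

## 2. Theory of hereditary corrections in the multipole expansion

We set $G=c=m_1+m_2=1$ and $\eta=m_1m_2$. The orbital energy and angular momentum per unit reduced mass are $p/2$ and $j$, so the total mass-energy is $\mathcal M=1+\eta p/2$. Hats denote Fourier transforms.

The source moments $I_L$ and $J_L$, with their linear tails, radiate the energy [15]

$$
\Delta E=\frac1\pi\sum_{\ell\ge2}\int_0^\infty d\omega\,(1+2\pi\mathcal M\omega)\,\omega^{2\ell+2}\left(\rho_\ell|\hat I_L|^2+\tilde\rho_\ell|\hat J_L|^2\right),\tag{1}
$$

where

$$
\rho_\ell=\frac{(\ell+1)(\ell+2)}{(\ell-1)\,\ell\,\ell!\,(2\ell+1)!!},\qquad 
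\tilde\rho_\ell=\frac{4\ell(\ell+2)}{(\ell-1)(\ell+1)!\,(2\ell+1)!!}.
$$

Adding the terms quadratic in $\mathcal M$, the hereditary energy through 3PN order is [9, 16]

$$
\begin{aligned}
\Delta E_{\rm her}={}&\int_0^\infty d\omega\left[\frac{2\mathcal M}{5}\omega^7|\hat I_{ij}|^2+\frac{2}{189}\omega^9|\hat I_{ijk}|^2+\frac{32}{45}\omega^7|\hat J_{ij}|^2\right]\\
&+\frac{2}{5\pi}\int_0^\infty d\omega\,\omega^8|\hat I_{ij}|^2\left[\frac{2\pi^2}{3}-\frac{116761}{29400}-\frac{214}{105}\big(\gamma_E+\ln 2\omega r_0\big)\right].
\end{aligned}\tag{2}
$$

The arbitrary scale $r_0$ cancels against the local 3PN terms. The first term requires the 1PN quadrupole [4, 15],

$$
\frac{I_{ij}}{\eta}=\left[1+\frac{29\xi}{42}v^2-\frac{5-8\eta}{7r}\right]x^{\langle i}x^{j\rangle}+\frac{11\xi}{21}r^2v^{\langle i}v^{j\rangle}-\frac{4\xi}{7}r\dot r\,x^{\langle i}v^{j\rangle},\tag{3}
$$

with $\xi=1-3\eta$. This moment has tensor structures that are absent from the 1PN quadrupole used in Ref. [1], so we compare only the other multipoles with that work.

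Everywhere else the Newtonian moments suffice:

$$
I_L=\eta s_\ell\,x^{\langle L\rangle},\qquad J_L=\eta s_{\ell+1}\,x^{\langle L-1}(\mathbf x\times\mathbf v)^{i_\ell\rangle},\qquad s_\ell=m_2^{\ell-1}+(-1)^\ell m_1^{\ell-1}.\tag{4}
$$

In particular $s_3^2=1-4\eta$.

## 3. The trajectory and the frequency moments of its spectrum

### 3.1 The orbit

The 1PN motion is [17]

$$
\bar n t=l=e\sinh u-u,\qquad r=a(e_r\cosh u-1),\qquad \phi=\left(1+\frac{3}{j^2}\right)V(u;e_\phi),\tag{5}
$$

where $V(u;e)=2\arctan\big[\sqrt{(e+1)/(e-1)}\,\tanh(u/2)\big]$. Throughout, $e$ is the time eccentricity. We define

$$
b=\sqrt{e^2-1},\qquad x=b^2/j^2 .
$$

At leading order $x$ is the squared asymptotic speed, and it is our PN parameter. To 1PN accuracy,

$$
\begin{gathered}
a=\frac1p\left[1+\frac{7-\eta}{4}x\right],\qquad \bar n=p^{3/2}\left[1+\frac{15-\eta}{8}x\right],\qquad p=x\left[1-x\left(\frac{2-2\eta}{b^2}+\frac{17-7\eta}{4}\right)\right],\\
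e_r=e\left[1-\tfrac12(8-3\eta)x\right],\qquad e_\phi=e\left[1-(4-\eta)x\right].
\end{gathered}\tag{6}
$$

Let $\chi=e\cosh u-1=dl/du$, $S=e\sinh u$ and $\alpha=\arccos(1/e)$. In units of $a$, the Newtonian position in the complex orbital plane is

$$
z=\chi\,\mathrm e^{iV}=\frac{b^2-\chi+ibS}{e}=-2e\sinh^2\frac{u-i\alpha}{2}.\tag{7}
$$

We write $\bar z$ for the same analytic function with $b$ and $\alpha$ reversed in sign. Primes denote $d/du$.

### 3.2 A two-time representation

From now on Fourier transforms are taken in $l$, with frequency $\nu=\omega/\bar n>0$. The functions $f$ that occur are such that $f\chi$ is a Laurent polynomial in $\mathrm e^u$, possibly multiplied by $V$. They are holomorphic in the strip $|\mathrm{Im}\,u|<\alpha$.

Fix $0<\varepsilon<\alpha$. Then $\varepsilon<\tan\varepsilon<e\sin\varepsilon$, so for real $u$

$$
\mathrm{Im}\,l(u+i\varepsilon)\ge(e\sin\varepsilon-\varepsilon)\cosh u>0 .
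$$

It follows that

$$
\hat f(\nu)=[f\chi],\qquad [F]\equiv\int_{\mathbb R+i\varepsilon}du\,F(u)\,\mathrm e^{i\nu l(u)}.\tag{8}
$$

To see this when $f$ grows, integrate by parts in $l$ until the integrand decays, shift the contour, and undo the integrations by parts.

In the product $\hat f\,\hat g^*$ we write the two anomalies as $u_{1,2}=\sigma\pm\delta$, with $\sigma\in\mathbb R$ and $\delta\in\mathbb R+i\varepsilon$. We use the abbreviations

$$
\tau=-i\delta,\quad X=e\cosh\sigma,\quad Y=\sin\tau,\quad C=\cos\tau,\quad D=X-C,\quad Z=bY .
$$

Equations (5) and (7) give

$$
-i(l_1-l_2)=2(XY-\tau),\quad z_1\bar z_2=(D-Z)^2,\quad \bar z_1z_2=(D+Z)^2,\quad \chi_1\chi_2=D^2-Z^2.\tag{9}
$$

Integrating over $\nu$ first, we find

$$
\int_0^\infty d\nu\,\nu^s\hat f\hat g^*=M_s[B]\equiv\frac{\Gamma(s+1)}{2^s}\int_{\mathbb R+i\varepsilon}d\delta\int_{\mathbb R}d\sigma\,\frac{B}{(XY-\tau)^{s+1}},\tag{10}
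$$

where $B=\chi_1\chi_2f(u_1)\bar g(u_2)$.

The interchange of integrals is allowed if $f\chi$ and $g\chi$ are $O(\mathrm e^{N|u|/2})$ with $N<s+1$. This is because $\mathrm{Im}(l_1-l_2)$ is bounded below by a positive multiple of $(\cosh\mathrm{Re}\,u_1\,\cosh\mathrm{Re}\,u_2)^{1/2}$. The condition holds in every application below.

### 3.3 Expansion to all orders

For $\delta=v+i\varepsilon$ we have

$$
\left|\frac\tau Y\right|^2=\frac{v^2+\varepsilon^2}{\sinh^2v+\sin^2\varepsilon}\le\frac{\varepsilon^2}{\sin^2\varepsilon}<e^2 .\tag{11}
$$

The binomial series of the kernel in $\tau/(XY)$ therefore converges uniformly for every $e>1$. In each of its terms the two integrals separate. They are

$$
c_n(t)=\int\frac{\mathrm e^{it\sigma}\,d\sigma}{\cosh^n\sigma}=\frac{2^{n-1}}{\Gamma(n)}\,\Gamma\!\left(\frac{n+it}{2}\right)\Gamma\!\left(\frac{n-it}{2}\right),\qquad
d_{n,q}(t)=\int\frac{\mathrm e^{t\tau}C^q}{Y^n}\,d\delta .
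$$

Moving the contour to $\mathrm{Im}\,\delta=\pi/2$, integrating by parts, and using $C^2=1-Y^2$ give, in turn,

$$
d_{n,0}=\mathrm e^{\pi t/2}c_n(t),\qquad d_{n,1}=\frac{t\,d_{n-1,0}}{n-1},\qquad d_{n,q+2}=d_{n,q}-d_{n-2,q}.\tag{12}
$$

A factor $\tau^k$ is produced by $k$ derivatives in $t$. With $n=s+1+k$, we obtain

$$
M_s[X^mY^rC^q]=2^{-s}\sum_{k\ge0}\frac{\Gamma(n)}{k!}\,e^{m-n}\,c_{n-m}(0)\,d^{(k)}_{n-r,q}(0).\tag{13}
$$

### 3.4 The master function

Put $\Theta=e\,\partial_e$ and define the real functions

$$
\mathcal K=[1]=2\mathrm e^{\pi\nu/2}K_{i\nu}(e\nu),\qquad \mathcal L=\Theta\mathcal K=i\nu[S].
$$

The case $B=1$ of Eq. (13) is our first master function:

$$
\boxed{\;\Phi_s(e)=\int_0^\infty\nu^s\mathcal K^2d\nu=\sum_{k\ge0}\frac{\varphi_{s,k}}{e^{n}},\qquad 
\varphi_{s,k}=\frac{\Gamma(n)\,c_n(0)}{2^sk!}\,\partial_t^k\!\left[\mathrm e^{\pi t/2}c_n(t)\right]_{t=0}\;}\tag{14}
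$$

Bessel's equation reads $\Theta^2\mathcal K=b^2\nu^2\mathcal K$. Applying $\Theta$ to $\mathcal K^2$ once, twice and three times gives

$$
\begin{gathered}
\int_0^\infty\nu^s\mathcal K\mathcal L\,d\nu=\tfrac12\Theta\Phi_s,\qquad
\int_0^\infty\nu^s\mathcal L^2d\nu=\tfrac12\Theta^2\Phi_s-b^2\Phi_{s+2},\\
4(b^2\Theta+e^2)\Phi_{s+2}=\Theta^3\Phi_s .
\end{gathered}\tag{15}
$$

Every polynomial amplitude reduces to $\mathcal K$ and $\mathcal L$. We have $[F'+i\nu\chi F]=0$, together with $\chi'=S$, $S'=\chi+1$ and $S^2=\chi^2+2\chi-b^2$. Hence, for $m\ge0$,

$$
[\chi^{m+1}]=\frac{im}{\nu}[\chi^{m-1}S],\qquad
[\chi^{m+1}S]=\frac i\nu\left[(m+1)\chi^{m+1}+(2m+1)\chi^m-mb^2\chi^{m-1}\right].\tag{16}
$$

## 4. Mass quadrupole contribution

### 4.1 The 1PN moment

Define $I_\pm=I_{xx}-I_{yy}\pm2iI_{xy}$ and $I_0=-3I_{zz}$. Then

$$
|\hat I_{ij}|^2=\tfrac14\big(|\hat I_+|^2+|\hat I_-|^2\big)+\tfrac16|\hat I_0|^2 .
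$$

In the 1PN terms of Eq. (3) we may use $1/r=x/\chi$, $v^2=x(1+2/\chi)$, $\dot r=\sqrt x\,S/\chi$ and $r\dot\phi=\sqrt x\,b/\chi$. This gives

$$
\begin{aligned}
I_+&=\eta r^2\mathrm e^{2i\phi}\left\{1+x\left(\frac{9\xi}{14}+\frac{4-19\eta}{7\chi}+\frac{10i\xi b(S+ib)}{21\chi^2}\right)\right\},\\
I_0&=\eta r^2\left\{1+x\left(\frac{9\xi}{14}+\frac{4-19\eta}{7\chi}+\frac{4\xi b^2}{7\chi^2}\right)\right\}.
\end{aligned}
$$

Equations (5) and (6) give

$$
\frac ra=\chi-\frac x2(8-3\eta)(\chi+1),\qquad \phi=V+x\left(\frac{3V}{b^2}+\frac{(4-\eta)S}{b\chi}\right).
$$

We substitute these and use $z'/z=(S+ib)/\chi$. Dropping a constant in $I_0$, we find

$$
\begin{aligned}
\frac{I_+}{\eta a^2}&=z^2+x\left\{\left(\lambda_0+\frac{4\xi}{7\chi}+\frac{6iV}{b^2}\right)z^2+i\left(\frac{4-\eta}{b}+\frac{5\xi b}{21\chi}\right)(z^2)'\right\},\\
\frac{I_0}{\eta a^2}&=\chi^2+x\,(\lambda_0\chi^2+\lambda_1\chi),
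\end{aligned}\tag{17}
$$

with $\lambda_0=(15\eta-103)/14$ and $\lambda_1=(2\eta-52)/7$. After multiplication by $\chi$, every term is a Laurent polynomial except the one containing $V$, which describes the periastron advance.

### 4.2 The polynomial terms

The recursion (16) gives $\hat\chi=\mathcal L/\nu^2$, $\widehat{\chi^2}=-2\mathcal K/\nu^2$ and

$$
\widehat{z^2}=\frac{2(F_0+G_0)}{e^2\nu^3},\qquad [z^2]=\frac{F_1+G_1}{e^2\nu^3},\qquad \frac ib[\chi zz']=\frac{F_2+G_2}{e^2\nu^3},
$$

where

$$
\begin{aligned}
F_0&=\nu\{(b^2-1)\mathcal K-2b^2\mathcal L\},& G_0&=2b(\mathcal L-b^2\nu^2\mathcal K),\\
F_1&=\nu\{2b^4\nu^2\mathcal K+(1-b^2)\mathcal L\},& G_1&=2b\nu^2(\mathcal K+b^2\mathcal L),\\
F_2&=-\nu\{4\mathcal K+(b^2-3)\mathcal L\},& G_2&=b(3-b^2)\nu^2\mathcal K+2(b^2-1)\mathcal L/b .
\end{aligned}\tag{18}
$$

The last term of $I_+$ is a derivative in $l$, and its transform is $(5\xi/21)\,xb\nu\,\widehat{z^2}$. The amplitudes of $I_-$ follow from $b\to-b$, which reverses the signs of the $G_i$.

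Leaving out the $V$ term, the spectrum to first order in $x$ is

$$
\frac{\nu^6|\hat I_{ij}|^2}{\eta^2a^4}=(1+2\lambda_0x)\frac{T_0}{e^4}+x\left\{\frac{8\xi}{21}\frac{T_1}{e^4}+4(4-\eta)\frac{T_2}{e^4}-\frac23\lambda_1\nu^2\mathcal K\mathcal L\right\},\tag{19}
$$

with

$$
\begin{aligned}
T_0&=2(F_0^2+G_0^2)+\tfrac23e^4\nu^2\mathcal K^2\\
&=8b^2\mathcal L^2+8\nu^2\{\tfrac13(b^4-b^2+1)\mathcal K^2-b^2(3b^2-1)\mathcal K\mathcal L+b^4\mathcal L^2\}+8b^6\nu^4\mathcal K^2,\\[3pt]
T_1&=3(F_0F_1+G_0G_1)+5b\nu F_0G_0\\
&=\nu^2\{(7b^4+8b^2-3)\mathcal K\mathcal L-2b^2(b^2+3)\mathcal L^2\}-4b^4\nu^4\{(b^2+2)\mathcal K^2+b^2\mathcal K\mathcal L\},\\[3pt]
T_2&=F_0F_2+G_0G_2\\
&=4(b^2-1)\mathcal L^2-\nu^2\{4(b^2-1)\mathcal K^2+(7b^4-22b^2+3)\mathcal K\mathcal L-2b^2(b^2-3)\mathcal L^2\}\\
&\quad+2b^4(b^2-3)\nu^4\mathcal K^2 .
\end{aligned}
$$

We integrate with Eq. (15). The highest $\Phi$ cancels for $T_0$ and $T_2$. For $T_1$ it appears as $-2b^4(b^2\Theta+e^2)\Phi_5$, which the last identity in Eq. (15) removes. Thus

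$$
N_s\equiv\int_0^\infty\frac{\nu^sT_0}{e^4}d\nu=\frac4{e^4}\Big\{b^2\Theta^2\Phi_s+\big(b^4\Theta^2-b^2(3b^2-1)\Theta+\tfrac23e^2(1-2b^2)\big)\Phi_{s+2}\Big\},\tag{20}
$$

$$
Q\equiv\int_0^\infty\nu T_1d\nu=-\tfrac12\big(b^4\Theta^3+2b^2(b^2+3)\Theta^2-(7b^4+8b^2-3)\Theta\big)\Phi_3,\tag{21}
$$

$$
R\equiv\int_0^\infty\nu T_2d\nu=2(b^2-1)\Theta^2\Phi_1+\big(b^2(b^2-3)\Theta^2-\tfrac12(7b^4-22b^2+3)\Theta-4(b^4-1)\big)\Phi_3 .\tag{22}
$$

### 4.3 The periastron advance

The $V$ term multiplies the two-time product of $I_\pm$ by $1\pm6x\Lambda/b^2$, where $\Lambda=i(V_1-V_2)$. By Eq. (9), it adds $6xP/b^2$ to $\int\nu^7|\hat I_{ij}|^2d\nu/(\eta^2a^4)$, with

$$
P=\tfrac14M_7\big[(D^2-Z^2)\{(D-Z)^4-(D+Z)^4\}\Lambda\big]=2M_7\big[(DZ^5-D^5Z)\Lambda\big].\tag{23}
$$

To separate the variables in $\Lambda$, we use the Fourier integral

$$
V'(u)=\frac{\sin\alpha}{\cosh u-\cos\alpha}=\int_{\mathbb R}d\kappa\,W(\kappa)\,\mathrm e^{i\kappa u},\qquad W(\kappa)=\frac{\sinh\kappa(\pi-\alpha)}{\sinh\pi\kappa},
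$$

valid for $|\mathrm{Im}\,u|<\alpha$. Integrating from $u_2$ to $u_1$ gives

$$
\Lambda=-\int_{\mathbb R}\frac{d\kappa}{\kappa}\,W(\kappa)\,\mathrm e^{i\kappa\sigma}\left(\mathrm e^{\kappa\tau}-\mathrm e^{-\kappa\tau}\right).\tag{24}
$$

The integrand is bounded by a constant times $|\tau|\,\mathrm e^{-(\alpha-\varepsilon)|\kappa|}$, so the $\kappa$ integral can be taken outside. The steps of Sec. 3.3 then apply, with $c$ and $d$ evaluated at $\pm\kappa$ instead of zero. Expanding $D=X-C$ yields our second master function:

$$
\boxed{\;P=\frac1{64}\sum_{k\ge0}\frac{(k+7)!}{k!\,e^{k+8}}\int_{\mathbb R}\frac{d\kappa}{\kappa}\,W(\kappa)\,\big\{H_k(\kappa)-H_k(-\kappa)\big\}\;}\tag{25}
$$

where

$$
H_k=b\sum_{q=0}^5(-1)^q\binom5q e^{5-q}\,c_{k+3+q}\,d^{(k)}_{k+7,q}-b^5\Big(e\,c_{k+7}\,d^{(k)}_{k+3,0}-c_{k+8}\,d^{(k)}_{k+3,1}\Big).
$$

By Eq. (11), this series converges for all $e>1$. The $\kappa$ integrals are evaluated, to every order in $1/e$, in Sec. 6.3.

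## 5. Mass octupole, current quadrupole and higher multipoles

### 5.1 Mass octupole and current quadrupole

In this subsection we omit the factor $\eta s_3$ and the powers of $a$ and $\bar n$. The symbol $\sum_\pm$ denotes the sum over $z$ and $\bar z$. The contractions are

$$
|\hat J_{ij}|^2=\frac{b^2}{4}\sum_\pm|\hat z|^2,\qquad |\hat I_{ijk}|^2=\sum_\pm\left(\frac18\big|\widehat{z^3}\big|^2+\frac3{40}\big|\widehat{\chi^2z}\big|^2\right).
$$

Equation (16) gives

$$
\hat z=-\frac{\mathcal L+b\nu\mathcal K}{e\nu^2},\qquad
\widehat{\chi^2z}=\frac{6\mathcal L-5b^2\nu^2\mathcal K+b\nu(6\mathcal K-5\mathcal L)}{e\nu^4},\qquad
\widehat{z^3}=\frac{3(F_3+G_3)}{e^3\nu^4},
$$

with

$$
\begin{aligned}
F_3&=2(1-3b^2)\mathcal L+b^2\nu^2\{(5b^2-7)\mathcal K-4b^2\mathcal L\},\\
G_3&=-b\nu\{4b^4\nu^2\mathcal K+(5-7b^2)\mathcal L-2(3-b^2)\mathcal K\}.
\end{aligned}
$$

Squaring and applying Eq. (15), we obtain

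$$
\int_0^\infty\nu^7|\hat J_{ij}|^2d\nu=\frac{b^2}{4e^2}\Theta^2\Phi_3,\qquad 
\int_0^\infty\nu^9|\hat I_{ijk}|^2d\nu=\frac{3\,O_1}{20e^2}+\frac{9\,O_3}{4e^6},\tag{26}
$$

where

$$
O_1=18\,\Theta^2\Phi_1+\tfrac52b^2(5\Theta^2-24\Theta)\Phi_3,\tag{27}
$$

$$
\begin{aligned}
O_3=2(1-3b^2)^2\Theta^2\Phi_1+b^2\Big(&2b^4\Theta^4+6b^2(1-3b^2)\Theta^3+\tfrac12(25-86b^2+97b^4)\Theta^2\\
&-4(11-26b^2+11b^4)\Theta+32(1-b^4)\Big)\Phi_3 .
\end{aligned}\tag{28}
$$

In $O_3=\int\nu(F_3^2+G_3^2)\,d\nu$ the function $\Phi_7$ cancels. The $\Phi_5$ terms combine into

$$
8b^4\big(b^4\Theta^2+6b^2(1-b^2)\Theta+e^2(3-7b^2)\big)\Phi_5=8b^4(b^2\Theta+3-9b^2)(b^2\Theta+e^2)\Phi_5 .
$$

By Eq. (15), this gives the $\Theta^4$ and $\Theta^3$ terms of Eq. (28).

### 5.2 Arbitrary multipole order

The addition theorem states that

$$
x_1^{\langle L\rangle}x_2^{\langle L\rangle}=\frac{\ell!}{(2\ell-1)!!}\,(r_1r_2)^\ell\, \mathrm P_\ell(\cos\gamma),
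$$

where $\mathrm P_\ell$ is a Legendre polynomial. By Eq. (9), $\cos\gamma=(D^2+Z^2)/(D^2-Z^2)$.

The current moment in Eq. (4) is proportional to $\ell^{-1}(\mathbf x\times\mathbf v)\cdot\nabla x^{\langle L\rangle}$. Differentiating the addition theorem normal to the orbital plane at both points replaces $(r_1r_2)^\ell\mathrm P_\ell$ by $(r_1r_2)^{\ell-1}d\mathrm P_\ell/d\cos\gamma$. The binomial forms of these polynomials, multiplied by $\chi_1\chi_2$, give

$$
\begin{aligned}
B_\ell&=\frac{\ell!}{(2\ell-1)!!}(D^2-Z^2)\sum_{m=0}^{\ell}\binom\ell m^2D^{2m}Z^{2\ell-2m},\\
\tilde B_\ell&=\frac{b^2(\ell+1)!}{2\ell^2(2\ell-1)!!}(D^2-Z^2)\sum_{m=0}^{\ell-1}\binom\ell m\binom{\ell}{m+1}D^{2m}Z^{2\ell-2-2m}.
\end{aligned}\tag{29}
$$

With Newtonian moments, the $\ell$th term of Eq. (1) is therefore

$$
\Delta E_\ell=\frac{\eta^2x^{\ell+3/2}}{\pi}\Big(M_{2\ell+2}+2\pi x^{3/2}M_{2\ell+3}\Big)\Big[\rho_\ell s_\ell^2B_\ell+x\,\tilde\rho_\ell s_{\ell+1}^2\tilde B_\ell\Big].\tag{30}
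$$

Equation (13) gives this as a convergent series, which can also be summed. Let $s$ be an integer and $B(X)$ a polynomial of degree at most $s$ in $X$. The quotient $\{B(X)-B(y)\}/(X-y)$ has degree less than $s$ in $y$, so

$$
\frac{s!\,B(X)}{(X-y)^{s+1}}=\partial_y^s\frac{B(y)}{X-y}.
$$

The $\sigma$ integral is now elementary, and Eq. (10) becomes

$$
M_s[B]=2^{-s}\int_{\mathbb R+i\varepsilon}\frac{d\delta}{Y^{s+1}}\,\partial_y^s\big\{B(y)g(y)\big\}\Big|_{y=\delta/\sinh\delta},\qquad g(y)=\frac{2\arccos(-y/e)}{\sqrt{e^2-y^2}} .\tag{31}
$$

This expresses the tail of every multipole, as well as $\Phi_1$ and $\Phi_3$, as one integral of elementary functions.

The polynomials (29) are even in $\delta$. For even $s$ the integrand of Eq. (31) is then odd, and its only singularity in $|\mathrm{Im}\,\delta|\le\varepsilon$ is the pole at zero. Hence

$$
M_s[B]=\frac{(-1)^{s/2}\pi}{2^s}\,\operatorname*{Res}_{\delta=0}\;\frac{\partial_y^s\{B(y)g(y)\}\big|_{y=\delta/\sinh\delta}}{\sinh^{s+1}\delta}.\tag{32}
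$$

The energy without tails is thus a finite combination of derivatives of $g$ at $y=1$. For every $\ell$ it consists of an algebraic term and an algebraic multiple of $\arccos(-1/e)$, as found in Ref. [1] for the lowest multipoles.

## 6. Total energy emitted at different orders

### 6.1 The hereditary energy

The quadrupole tail in Eq. (2) carries the dimensional factor

$$
\mathcal Ma^4\bar n^6=x^5\left\{1+x\left(-3+\frac{15\eta}{2}-\frac{10(1-\eta)}{b^2}\right)\right\},
$$

by Eq. (6). The octupole and current quadrupole tails carry $x^6$, and the last line of Eq. (2) carries $x^{13/2}$. The factor $\ln\nu$ in that line is generated by $\partial_s$. Collecting Secs. 4 and 5, we obtain our main result, valid for all $e>1$:

$$
\Delta E_{\rm her}=\eta^2\left(x^5\mathcal E_{3/2}+x^6\mathcal E_{5/2}+x^{13/2}\mathcal E_3\right),\tag{33}
$$

$$
\mathcal E_{3/2}=\frac25N_1,\tag{34}
$$

$$
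\begin{aligned}
\mathcal E_{5/2}={}&\frac25\bigg\{\left(\frac{135\eta-248}{14}-\frac{10(1-\eta)}{b^2}\right)N_1+\frac{8(1-3\eta)}{21e^4}Q+\frac{4(4-\eta)}{e^4}R\\
&\qquad+\frac{52-2\eta}{21}\Theta\Phi_3+\frac{6}{b^2}P\bigg\}\\
&+(1-4\eta)\left\{\frac{O_1}{630e^2}+\frac{O_3}{42e^6}+\frac{8b^2}{45e^2}\Theta^2\Phi_3\right\},
\end{aligned}\tag{35}
$$

$$
\mathcal E_3=\frac{2}{5\pi}\left\{\left(\frac{2\pi^2}{3}-\frac{116761}{29400}-\frac{214}{105}\big(\gamma_E+\ln2r_0x^{3/2}\big)\right)N_2-\frac{214}{105}\,\partial_sN_s\Big|_{s=2}\right\}.\tag{36}
$$

The 1.5PN and 2.5PN terms involve only the three functions $\Phi_1$, $\Phi_3$ and $P$. On the series (14), $\Theta$ acts as multiplication by $-n$.

### 6.2 Convergence

We show that $e^4\mathcal E_{3/2}$ and $e^4\mathcal E_{5/2}$ are holomorphic functions of $1/e$ on

$$
\Omega=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big),
$$

and that the same holds for $e^5\mathcal E_3$ after the term proportional to $N_2\ln e$ is separated.

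For a monomial, $e^{s+1-m}M_s[X^mY^rC^q]$ depends on $e$ only through the factor

$$
\left(1-\frac{y}{e\cosh\sigma}\right)^{-s-1},\qquad y=\frac{\delta}{\sinh\delta}.
$$

Let $1/e$ range over a compact subset of $\Omega$. The set of products of these values with points of $[0,1]$ is compact and does not meet $[1,\infty)$. On the contour, $y$ stays within $O(\varepsilon)$ of $[0,1]$. For small $\varepsilon$ the factor above is therefore holomorphic and uniformly bounded. The rest of the integrand decays exponentially in $\sigma$ and $\delta$, so the integral is holomorphic in $1/e$ and in $s$.

When $\Lambda$ is present, note that $\alpha$ is holomorphic on $\Omega$ with $0<\mathrm{Re}\,\alpha<\pi$. Choose $\varepsilon$ below the minimum of $\mathrm{Re}\,\alpha$ on the compact set. Equation (24) then defines a holomorphic function of size $O(|\tau|)$, and the same argument applies.

Finally, $b/e$ is holomorphic and non-zero on $\Omega$, and $\Theta$ preserves holomorphy. Counting powers of $e$ in Eqs. (34)–(36) proves the claim.

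Since $\Omega$ contains the unit disc, **the expansions in $1/e$ converge for every $e>1$**. The map $1/b\mapsto1/e=b^{-1}(1+b^{-2})^{-1/2}$ sends the unit disc into $\Omega$. The expansions in $1/b$, which is proportional to $G$, therefore converge for $b>1$, that is, for Newtonian deflections below $90^\circ$.

For $\Phi_s$ the truncation error can be bounded explicitly. Inserting Eq. (11) and $|Y|^2\ge v^2+\sin^2\varepsilon$ in the integral for $d^{(k)}_{n,0}(0)$ gives, for $s>0$ and any $0<\varepsilon\le\pi/2$,

$$
|\varphi_{s,k}|\le\frac{\Gamma(n)\,c_n(0)\,c_s(0)}{2^sk!}\,\frac{\varepsilon^k}{\sin^{k+s}\varepsilon}.\tag{37}
$$

The choice $\varepsilon=k^{-1/2}$ shows that $\varphi_{s,k}=O(k^{(3s-1)/2})$.

### 6.3 Exact evaluation of the coefficients

We now prove that the coefficient of $e^{-N}$ in $\mathcal E_{3/2}$ and $\mathcal E_{5/2}$, at each order in $\eta$, belongs to

$$
\pi\,\mathbb Q[\pi^2]\quad(N\text{ odd}),\qquad\qquad \mathbb Q[\pi^2]+\sum_{m\ge1}\zeta(2m+1)\,\mathbb Q[\pi^2]\quad(N\text{ even}).\tag{38}
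$$

This is the ansatz used for the fits in Ref. [9]. The factors multiplying $\Phi_1$, $\Phi_3$ and $P$ are even in $e$ with rational coefficients, so it suffices to treat these three functions.

Let $\theta=\pi\kappa/2$. The Gamma functions reduce to

$$
c_1=\frac{\pi}{\cosh\theta},\qquad c_2=\frac{\pi\kappa}{\sinh\theta},\qquad c_{n+2}=\frac{n^2+\kappa^2}{n(n+1)}\,c_n .
$$

Thus $d_{n,0}$ is an even rational polynomial in $\kappa$ multiplied by $\pi(1+\tanh\theta)$ for odd $n$, and by $\pi\kappa(1+\coth\theta)$ for even $n$. For $\Phi_1$ and $\Phi_3$ we have $k\equiv n$ modulo 2, and Eq. (38) follows by Taylor expansion, with no odd zeta values.

For $P$ we also expand $W$. Since $\pi-\alpha=\pi/2+\arcsin(1/e)$,

$$
W=\sum_{a\text{ even}}\frac{w_a(\kappa)\,e^{-a}}{2\cosh\theta}+\sum_{a\text{ odd}}\frac{w_a(\kappa)\,e^{-a}}{2\sinh\theta},
$$

where $w_0=1$, $w_1=\kappa$ and $w_{a+2}=(a^2+\kappa^2)\,w_a/\{(a+1)(a+2)\}$.

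Use Eq. (12) to reduce Eq. (25) to $q=0,1$. Each product in $H_k$ then contains a $c_n$ and a $d_{n',0}$ with $n\equiv n'$ modulo 2, and it contributes to orders $N\equiv k+q+a$. Suppose that $h$ of the $k$ derivatives act on the hyperbolic function in $d_{n',0}$. The integrand at order $e^{-N}$ is a finite rational combination of terms

$$
\pi^{2+h}\kappa^\mu f(\kappa),\qquad \mu\ge-1,\qquad \mu\equiv N-h-1 \pmod 2 .
$$

Here $f$ is a rational function of $\mathrm e^{\pi\kappa}$ with rational coefficients. It decays exponentially, and its poles lie on $i\mathbb Z$ and have order at most $h+3$.

*Terms with $\mu=-1$.* These require $a=0$ and odd $n$. The antisymmetrisation in Eq. (25) keeps only even $h$, so $N$ is even and $f\propto\mathrm{sech}^2\theta\,\tanh^{(h)}\theta$. This is an odd polynomial in $\tanh\theta$, of degree $h+3$, that vanishes at $\tanh\theta=\pm1$. It is therefore a rational combination of the derivatives $\tanh^{(2m)}\theta$ with $2\le2m\le h+2$. Summing the residues at $\theta=i\pi(r+\frac12)$, $r\ge0$, gives

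$$
\int_{\mathbb R}\frac{\tanh^{(2m)}\theta}{\theta}\,d\theta=2(-1)^m(2m)!\,(2^{2m+1}-1)\,\frac{\zeta(2m+1)}{\pi^{2m}} .\tag{39}
$$

These terms lie in $\sum_m\zeta(2m+1)\,\mathbb Q[\pi^2]$.

*Terms with $\mu\ge0$.* Their sum is regular on the real axis, so we may move the contour just above it and integrate term by term. Since $f$ has period $2i$, the difference equation of the Bernoulli polynomials $\mathrm B_{\mu+1}$ gives

$$
\int_{\mathbb R+i0}\kappa^\mu f\,d\kappa=-\frac{2\pi i\,(2i)^\mu}{\mu+1}\sum_{\kappa_0=i,\,2i}\operatorname*{Res}_{\kappa=\kappa_0}\;\mathrm B_{\mu+1}\!\left(\frac{\kappa}{2i}\right)f(\kappa).\tag{40}
$$

A pole term of order $r\le h+3$ contributes a rational multiple of $i^{\mu-r}\pi^{3+h-r}$ to the coefficient. The total is real, so only $r\equiv\mu$ survives. The power of $\pi$ is then non-negative and has the parity of $N$. This proves Eq. (38). Equations (39) and (40) also evaluate every coefficient in finitely many steps.

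The highest zeta value at each order has a closed form. Consider the order $e^{-N-2}$ of $P$, with $N=2m\ge2$. For odd $n$ write

$$
c_n=\pi A_n\,\mathrm{sech}\,\theta\prod_{r\text{ odd},\,r<n}\left(1+\frac{\kappa^2}{r^2}\right),\qquad A_1=1,\qquad A_{n+2}=\frac{nA_n}{n+1}.
$$

The terms with $\mu=-1$ and $h=N$ cancel between the two parts of $H_N$. Those with $h=N-2$ come from $k=N$, $N-1$ and $N-2$. They add up to

$$
\frac{\pi^2(N+5)!}{64\,(N-2)!}\,U\int_{\mathbb R}\frac{d\kappa}{\kappa}\,\mathrm{sech}^2\theta\;\partial_\kappa^{N-2}\tanh\theta,
$$

where, with one line for each value of $k$,

$$
\begin{aligned}
U={}&(N+6)(N+7)A_{N+3}A_{N+7}\left(\frac1{(N+3)^2}+\frac1{(N+5)^2}\right)\\
&+(N+6)\left(\frac{A_{N+1}A_{N+7}}{N+1}-\frac{5A_{N+3}A_{N+5}}{N+5}\right)\\
&+2A_{N+1}A_{N+5}+10A_{N+3}(A_{N+5}-A_{N+3}).
\end{aligned}
$$

The recursion for $A_n$ simplifies this to $U=A_{N+3}^2\Sigma_m/(N+4)$, with

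$$
\Sigma_m=\frac8{(2m+1)^2}+\frac{18}{2m+1}+\frac8{2m+3}+\frac6{2m+5}.
$$

Comparing the highest powers of $\tanh\theta$ shows that $\mathrm{sech}^2\theta\,\tanh^{(N-2)}\theta$ equals $-\tanh^{(N)}\theta/\{N(N-1)\}$ plus lower derivatives. By Eq. (39), the term with the highest zeta value at order $\eta^2e^{8-2m}/j^{12}$ in $\Delta E_{\rm her}$ is $\mathcal Z_m\,\zeta(2m+1)$, where

$$
\mathcal Z_m=(-1)^{m+1}\,\frac{3\,(2^{2m+1}-1)\,(2m+5)!}{5\,(m+2)\,2^{6m+6}}\binom{2m+2}{m+1}^{2}\,\Sigma_m .\tag{41}
$$

### 6.4 Comparison with known results

**Large eccentricity.** Equation (14) gives

$$
\Phi_1=\frac2{e^2}+\frac{\pi^3}{8e^3}+\frac{4\pi^2+12}{9e^4}+\dots,\qquad
\Phi_3=\frac4{3e^4}+\frac{27\pi^3}{128e^5}+\frac{64\pi^2+240}{45e^6}+\dots
$$

In Eq. (25) the order $e^{-2}$ vanishes. The coefficient of $e^{-3}$ is

$$
\frac{\pi^2}{12}\int_{\mathbb R}\frac{\kappa^2(4+\kappa^2)(88+13\kappa^2)}{\sinh^2\theta}\,d\kappa=\frac{768\pi}{7}.
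$$

The coefficient of $e^{-4}$ receives $1216/3$ from $w_1$. From $w_0$ it receives

$$
\frac{\pi^2}{12}\int_{\mathbb R}\frac{(1+\kappa^2)(9+\kappa^2)}{\cosh^2\theta}\left\{(23+150\kappa^2+13\kappa^4)\frac{\tanh\theta}{\kappa}+\frac{\pi(1+\kappa^2)(493+37\kappa^2)}{16\cosh^2\theta}\right\}d\kappa .
$$

Therefore

$$
P=\frac{768\pi}{7e^3}+\left(\frac{24677}{27}+\frac{53248\pi^2}{315}+\frac{483}{2}\zeta(3)\right)\frac1{e^4}+\dots
$$

Equation (34) then gives

$$
b^{10}\mathcal E_{3/2}=\frac{3136}{45}e^6+\frac{297\pi^3}{20}e^5+\left(\frac{88576\pi^2}{675}-\frac{64}{45}\right)e^4+\dots,
$$

and the quadrupole part of $b^{12}\mathcal E_{5/2}$ is

$$
\begin{aligned}
&\frac{185824\eta-288256}{315}\,e^8+\left(\frac{9216\pi}{35}-\frac{110367\pi^3}{560}+\frac{873\pi^3}{7}\eta\right)e^7\\
&+\left\{\frac{467596}{315}-\frac{6344704\pi^2}{4725}+\frac{2898}{5}\zeta(3)+\left(\frac{81856}{315}+\frac{1715456\pi^2}{1575}\right)\eta\right\}e^6+\dots
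\end{aligned}
$$

These reproduce the known leading orders [6, 9]. Equation (41) provides a test at much higher order. It gives

$$
\mathcal Z_1=\frac{2898}{5},\qquad \mathcal Z_2=-\frac{118017}{8},\qquad \mathcal Z_4=-\frac{126709233525}{2048},
$$

the last two of which Ref. [9] found by numerical fitting. At the first order beyond that work, it gives

$$
\mathcal Z_6=-\frac{355629155853056085}{262144}.
$$

**Parabolic limit.** As $b\to0$, $\mathcal K\simeq(2b/\sqrt3)K_{1/3}(\nu b^3/3)$. Hence $\Phi_3\simeq64\pi/(3\sqrt3\,b^{10})$, and the $\Phi_1$ terms are subleading. Equations (34) and (35) give the following limits, in units of $\pi/\sqrt3$. All four agree with Ref. [9].

| Contribution | Limit |
|---|---|
| $b^{10}\mathcal E_{3/2}$ | $169984/45$ |
| octupole part of $b^{12}\mathcal E_{5/2}$ | $1448960\,(1-4\eta)/63$ |
| current quadrupole part of $b^{12}\mathcal E_{5/2}$ | $4096\,(1-4\eta)/9$ |
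| term linear in $\eta$ in its mass quadrupole part | $2818048\,\eta/63$ |

**Finite eccentricity.** Replacing $\Phi_1$ and $\Phi_3$ by $\Phi_0$ and $\Phi_2$ in Eqs. (26)–(28) removes the tail factor. The coefficients of $\arccos(-1/e)$ in $\Phi_0$ and $\Phi_2$ are $2\pi/b$ and $\pi e^2(e^2+4)/(4b^7)$. The coefficients of $\arccos(-1/e)$ in the octupole and current quadrupole energies then come out proportional to

$$
5091e^6+100590e^4+148072e^2+21872\qquad\text{and}\qquad 9e^6+138e^4+152e^2+16,
$$

which are the polynomials of Ref. [1].

## 7. Conclusions

We have obtained the hereditary energy loss of a hyperbolic encounter through 3PN order without truncating in the eccentricity. Writing each spectral moment as an integral over the sum and difference of two anomalies separates the variables at every order in $G$. One Fourier integral for the true anomaly extends the separation to the periastron advance, the term that had required numerical fitting.

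The resulting series have explicit general terms and converge for all $e>1$. At 1.5PN and 2.5PN order their coefficients have the form (38). The same representation gives the leading energy and the linear tail of every mass and current multipole.

The result has three limitations. The master functions are convergent series or integrals, and we do not claim an elementary expression for them. We have not proved convergence at the endpoint $e=1$, where Ref. [9] observed good numerical agreement. Finally, Eq. (30) treats each multipole at its own leading order, so it is not the complete energy at the corresponding PN order.
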